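# The Bounded Confidence Model of Opinion Dynamics: Interchanging the Mean-Field and Long-Time Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Serrano, Graham and Le Boudec proved propagation of chaos on bounded time intervals for the bounded confidence model of Deffuant *et al.*, and left open whether the limits of large population and large time commute. We attach a branching process to each gap between neighboring limit opinions of the mean-field equation. We prove that a gap across which peers can interact is never supercritical, and deduce that the limit opinions are always strictly farther apart than the deviation threshold. We then prove that propagation of chaos holds uniformly in time, infinite time included, for every initial law for which no such gap is critical. Finally, we show that this exception cannot be removed: for some i.i.d. initial opinions with a density, the two limits do not commute.

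*Keywords:* bounded confidence; mean-field limit; uniform propagation of chaos; branching process; kinetic equation.

*MSC:* 91D30, 60K35, 60J80, 45G10.

## 1. Introduction

In the model of Deffuant *et al.* [5], randomly chosen pairs of peers compromise when their opinions differ by at most a threshold $\Delta$. The final opinions of a large population are usually predicted by integrating a mean-field equation over a long time [1,6]. This presupposes that two limits can be interchanged.

Gómez-Serrano, Graham and Le Boudec [8] justified the equation on bounded time intervals. They also showed that its solution converges to finitely many atoms at mutual distances at least $\Delta$, without excluding equality, and they pointed to the interchange of limits as a hard problem. Como and Fagnani [3] obtained finite-time concentration bounds for Lipschitz interaction rules.

Uniform-in-time limits are known for binary rules which contract on average; see Cortez and Fontbona [4], and Zhang and Mukherjee [13]. Appendix A.5 of [13] notes that its results do not apply across a hard confidence boundary.

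We settle the question positively away from an explicit critical case, and negatively in general. A peer lying between two clusters pulls each of its partners out of their cluster, so that such peers multiply like a branching process. If this process is subcritical, the clusters are stable for all time, uniformly in the population size. If it is supercritical, the equation cannot converge to them unless they were isolated from the start. If it is critical, a sampling fluctuation of order $N^{-1/2}$ can change the final opinions by an amount of order one.

The idea that clusters slightly more than $\Delta$ apart may be unstable is due to Blondel, Hendrickx and Tsitsiklis [2], for Krause's deterministic model. There the instability is caused by one agent who stays between the clusters.

**Remark 1.1.** The critical case raises two difficulties. The equation converges so slowly that the finite system must be followed, with precision $N^{-1/2}$, far beyond times of order $\log N$. Moreover, the interaction is discontinuous while the solution becomes singular. We use a random time-change, and prove that the branching process keeps the clusters smooth at a suitable scale.

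We do not determine which critical initial laws violate the interchange, nor prove that critical laws are rare. Our convergence rate is not claimed to be optimal.

Section 2 recalls the model, Section 3 studies the limit equation, and Section 4 gives the mean-field results. Appendix A contains probabilistic complements, and Appendices B and C the proofs.

## 2. Interacting system model, and known results

There are $N$ peers, whose initial opinions are i.i.d. with law $m_0$ on $[0,1]$. Fix $\Delta\in(0,1]$ and $w\in(0,1)$, and let $v=1-w$. At each step a uniformly chosen pair meets. If their opinions satisfy $|x-y|\le\Delta$, these are replaced by the *outcomes* $wx+vy$ and $vx+wy$.

Let $\widetilde M^N_t$ be the empirical measure after $\lfloor Nt\rfloor$ steps. Its law is unchanged when $w$ and $v$ are exchanged, so we assume $w\ge v$. Set
$$B\phi(x,y)=\phi(wx+vy)+\phi(vx+wy)-\phi(x)-\phi(y),$$
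$$\langle\phi,Q(\mu,\mu')\rangle=\iint B\phi(x,y)1_{\{|x-y|\le\Delta\}}\,\mu(dx)\mu'(dy),\qquad Q(\mu)=Q(\mu,\mu).$$
The mean-field equation is $\dot m_t=Q(m_t)$. We use the following results of [8].

- The equation has a unique solution, which preserves symmetry and absolute continuity.
- For convex $\phi$, both $\langle\phi,m_t\rangle$ and $\langle\phi,\widetilde M^N_t\rangle$ are non-increasing.
- Almost surely, $\widetilde M^N_t$ has a weak limit $\widetilde M^N_\infty$.
- The solution converges weakly to some $m_\infty=\sum_i\alpha_i\delta_{x_i}$ with $\alpha_i>0$ and $x_{i+1}-x_i\ge\Delta$.

Such a measure is a *partial consensus* if all these distances exceed $\Delta$, and a *total consensus* if it has one atom.

We write $W$ for the Wasserstein distance of order one, $|\mu|$ for the total variation norm, and $\|\mu\|=\sup_I|\mu(I)|$, where $I$ always denotes an interval. For fixed $y$, the function $B1_I(\cdot,y)1_{\{|\cdot-y|\le\Delta\}}$ is a signed sum of four indicators of intervals. Hence
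$$\|Q(\mu,\mu')\|\le4\|\mu\|\,|\mu'|.\tag{2.1}$$
The positive constants $c,C$ may change from line to line, and never depend on $N$.

## 3. Long-time behavior of the infinite $N$ model

### 3.1. The branching process of a gap

A *gap* is an interval $(x_i,x_{i+1})$ between consecutive atoms. After rescaling it to $(0,1)$, its parameters are
$$d=\frac{\Delta}{x_{i+1}-x_i},\qquad a=\frac{\alpha_i}{\alpha_i+\alpha_{i+1}}.$$
The opinions within reach of both atoms form $J_d=[1-d,d]$, which is empty if $d<1/2$. The mean offspring operator and its growth rate are
$$K_d\phi(x)=1_{J_d}(x)\sum_{\kappa=w,v}\big[a\,\phi(\kappa x)+(1-a)\,\phi(1-\kappa(1-x))\big],\qquad \rho(d,a)=\lim_n\|K_d^n1\|_\infty^{1/n}.$$
The sum has two terms even if $w=v$.

**Definition 3.1.** The gap is *subcritical* if $\rho(d,a)<1$, *supercritical* if $\rho(d',a)>1$ for some $d'<d$, and *critical* otherwise.

**Proposition 3.2.** *The function $\rho$ is upper semicontinuous, and non-decreasing in $d$. A gap is subcritical if $d<1/(1+v)$, or if $\min(a,1-a)<wv(1-d)^2$. It is supercritical if $d>1-v^{2k}$, where $k=k(a)$ is the least positive integer with $2^k(1-a^k-(1-a)^k)>1$.*

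### 3.2. Convergence to partial consensus

**Definition 3.3.** A gap of $m_\infty$ is *sealed* if it contains a point $b$ such that $m_0^{\otimes2}\{x\le b<y\le x+\Delta\}=0$.

If the support of $m_0$ is an interval, no gap is sealed.

**Theorem 3.4.** *For all $m_0$, $\Delta$ and $w$, the limit $m_\infty$ is a partial consensus. An unsealed gap is never supercritical, and in particular its length is at least $\Delta/(1-v^{2k(a)})$.*

## 4. Mean-field limit results for all times

### 4.1. Uniform propagation of chaos

**Proposition 4.1.** *Let $\nu$ be a partial consensus whose gaps are all subcritical. There is $C$ such that, for every initial law, every $N$ and every deterministic initial configuration,*
$$\sup_tW(m_t,\nu)\le C\,W(m_0,\nu)^{1/2},\qquad \mathbb E\sup_tW(\widetilde M^N_t,\nu)\le C\,W(\widetilde M^N_0,\nu)^{1/2}.$$

**Theorem 4.2.** *Let $m_0$, $\Delta$ and $w$ be such that no unsealed gap of $m_\infty$ is critical. Then*
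$$\lim_{N\to\infty}\mathbb E\sup_{0\le t\le\infty}W(\widetilde M^N_t,m_t)=0.\tag{4.1}$$
*If moreover every point of the convex hull of the support of $m_0$ is at distance less than $\Delta$ from an atom of $m_\infty$, then this expectation is at most $CN^{-c}$.*

By exchangeability, the opinions of any fixed number of peers are then asymptotically i.i.d. with law $m_t$, uniformly in $t\in[0,\infty]$.

**Corollary 4.3.** *Property (4.1) holds if all gaps of $m_\infty$ are longer than $(1+v)\Delta$, and thus whenever $m_\infty$ is a total consensus. This includes the uniform initial law for all $\Delta\ge1/2$.*

### 4.2. Failure of the interchange of limits

**Theorem 4.4.** *Let $1/2<w\le0.501$ and $\Delta\le0.65$. There is a law $m_0$, carried by an interval on which it has a smooth positive density, with the following properties. The limit $m_\infty$ has two atoms of mass $1/2$ at distance $(1-wv)\Delta/w$. For some $c>0$ and all large $N$,*
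$$\mathbb P\big(\operatorname{Var}\widetilde M^N_\infty\le\operatorname{Var}m_\infty-c\big)\ge c.$$
*In particular, $\widetilde M^N_\infty$ does not converge in law to $m_\infty$.*

In this example the mass between the clusters runs out exactly as they reach the critical distance. With probability bounded below, the finite system gets there with a surplus of order $\sqrt N$ peers between the clusters. These start a critical branching process whose total progeny is of order $N$, which is enough to move the clusters.

## Appendix A. Probabilistic complements

Let each pair meet at rate $2/N$, and let $M_t$ be the empirical measure of this auxiliary system. It visits the same states as the discrete system, and
$$M_t=M_0+\int_0^tQ(M_s)\,ds+\mathcal N_t$$
for a measure-valued martingale $\mathcal N$. For an integer $n$ and $t\in[n,n+1]$, put
$$\mathcal N_{n,t}=\mathcal N_t-\mathcal N_n,\qquad\Lambda_{n,t}(I)=\int_n^tM_s^{\otimes2}\{|x-y|\le\Delta,\ B1_I\ne0\}\,ds.$$
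Then $\mathcal N_{n,t}(I)$ has jumps at most $2/N$ and predictable bracket at most $4\Lambda_{n,t}(I)/N$.

We use Freedman's inequality [7,11]: a martingale $X$ started at $0$, with jumps bounded by $b$, satisfies
$$\mathbb P(\exists t:\ |X_t|\ge x,\ \langle X\rangle_t\le y)\le2e^{-x^2/(2y+2bx)}.$$

**Lemma A.1.** *Let $L=\log^3N$. With probability at least $1-C/N$, for all $n\le N$, $t\in[n,n+1]$ and $I$,*
$$|\mathcal N_{n,t}(I)|\le L\sqrt{\Lambda_{n,t}(I)/N}+L^2/N.$$

*Proof.* Trace backwards, as in [9], the meetings in $[n,n+1]$ which can influence a given peer. Their number is dominated by a rate-two Yule process at time one. So, except with probability $O(N^{-3})$, it is at most $\log^2N$ for every peer.

In that case, each opinion held during $[n,n+1]$, and each possible outcome of a meeting, results from applying at most $2\log^2N+1$ meetings to the configuration at time $n$. Thus $\mathcal N_{n,t}$ is carried by a set of at most $e^{CL}$ points known at time $n$.

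Apply Freedman's inequality to each interval with endpoints in this set, and to each dyadic range of $\Lambda_{n,t}(I)\vee N^{-1}$. Each application fails with probability at most $2e^{-cL^2}$, and a union bound concludes. ∎

**Lemma A.2.** *Fix $b\ge1$ and $0<s_0<1/2$. Let $\varrho\in[n,n+1]$ be a stopping time, and let $\lambda\in[N^{-1/2},b]$ be known at time $n$. Suppose that $\Lambda_{n,\varrho}(I)\le\min(\lambda,b|I|+N^{-1/4})$ for all subintervals $I$ of an interval $I_0$. On the event of Lemma A.1, $\sup_{t\le\varrho}\|\mathcal N_{n,t}|_{I_0}\|$ is bounded by a variable whose conditional mean at time $n$ is at most $C\lambda^{s_0}N^{-1/2}$.*

*Proof.* An interval is the union of at most two dyadic intervals of each level $j\le\lceil\log_2N\rceil$, and of two pieces shorter than $1/N$. By Freedman's inequality, the maximum over level $j$ has conditional mean at most
$$C\sqrt{j\min(\lambda,b2^{-j}+N^{-1/4})/N}+Cj/N.$$
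Lemma A.1 bounds the two short pieces. The total is at most
$$CN^{-1/2}\big[\lambda^{1/2}\log^{3/2}(2b/\lambda)+L\min(\lambda,N^{-1/4})^{1/2}+L^2N^{-1/2}\big]\le C\lambda^{s_0}N^{-1/2}.\qquad∎$$

**Lemma A.3.** *For $T\le\log N$, with probability at least $1-C/N$,*
$$\sup_{t\le T}\|M_t-m_t\|\le Ce^{CT}N^{-1/3}.$$
*If $m_0$ has a density bounded by $b$ and $T$ is fixed, then for large $N$ we have $\|M_T-m_T\|\le C_{T,b}N^{-1/2}$ with probability at least $0.9$.*

*Proof.* The Dvoretzky–Kiefer–Wolfowitz inequality [11] gives $\mathbb P(\|M_0-m_0\|>x)\le Ce^{-Nx^2/2}$. The first claim follows from this, Lemma A.1, (2.1) and Gronwall's lemma.

In the second case $m_t$ has density at most $be^{Ct}$. By the first claim, with high probability
$$\Lambda_{n,t}(I)\le C\sup_{s\le T,\ |I'|\le|I|/v}M_s(I')\le C_{T,b}|I|+N^{-1/4}.$$
Stop when this fails, and repeat the argument with Lemma A.2. ∎

## Appendix B. Proofs outside the critical case

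### B.1. Proof of Proposition 3.2

Monotonicity is clear. The function $K_d^n1(x)$ is upper semicontinuous in $(x,d,a)$. Hence so are its maximum over $x$ and $\rho=\inf_n\|K_d^n1\|_\infty^{1/n}$.

If $vd<1-d$, the outcomes with $\kappa=v$ leave $J_d$. The other two have total weight one, and a long enough run of left steps leaves $J_d$. So $\rho<1$.

For the second criterion assume $a\ge1/2$, by symmetry. Then $\phi=x^21_{J_d}$ satisfies
$$K_d\phi\le\big(1-2wv+2(1-a)(1-d)^{-2}\big)\phi .$$

For the last claim, start at $1/2$ and use blocks of $k$ steps containing both a left and a right step. Such blocks have total weight $2^k(1-a^k-(1-a)^k)>1$. All runs are shorter than $2k$, so the orbit stays in $[v^{2k},1-v^{2k}]$. Hence $\rho(1-v^{2k},a)>1$. ∎

### B.2. Proof of Theorem 3.4

*Sealed gaps.* Split $m_0$ at $b$. Let $l$ be the top of the support of the left part, and $l'$ the bottom of that of the right part. Then $l'-l\ge\Delta$, and in case of equality $l$ and $l'$ are not both atoms.

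Let the two parts evolve separately. Testing against $(x-l+\delta)_+/\delta$ with $\delta\downarrow0$ shows that the mass at $l$ never exceeds its initial value, even at $t=\infty$. The same holds at $l'$. So the parts never interact, their sum is $m_t$, and the gap is longer than $\Delta$. Almost surely, the two parts of the finite system do not interact either.

*Unsealed gaps are filled.* The supports of $m_t$ increase with $t$, because $\dot m\ge-2m$. Let $\Sigma$ be the closure of their union, and suppose that $(l,l')$ is a component of $[x_i,x_{i+1}]\setminus\Sigma$. As the gap is unsealed, either $l'-l<\Delta$, or $l'-l=\Delta$ and both endpoints are atoms of $m_0$. In both cases the gain term gives $wl+vl'\in\Sigma$, a contradiction. So $\Sigma$ contains the gap.

*Unsealed gaps are not supercritical.* Rescale the gap to $(0,1)$. Take $1/2\le d'<d$, and $\delta>0$ with $d'+2\delta<d$. Let $\mu=\int_T^\infty m_t\,dt$.

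For large $t$, meetings with peers near $0$ make the second moment decrease at rate at least $c\,m_t(J_{d'+\delta})$. So $\mu(J_{d'+\delta})<\infty$. By the previous step and compactness, $\inf_{x\in J_{d'}}\mu([x-\delta,x+\delta])>0$. Define
$$\phi_n(y)=\sup_{|x-y|\le\delta}K_{d'}^n1(x),\qquad n\ge1.$$

A peer in $J_{d'+\delta}$ reaches all peers within $\delta$ of $0$ or $1$, and no peer near another atom. Moving both opinions of a pair by at most $\delta$ moves the outcomes by at most $\delta$. Hence, for any $\theta>0$ and all large $t$,
$$\frac d{dt}\langle\phi_n,m_t\rangle\ge2(\alpha_i+\alpha_{i+1})\big[(1-\theta)\langle\phi_{n+1},m_t\rangle-(1+\theta)\langle\phi_n,m_t\rangle\big]\quad\text{for all }n.$$
Integrate from a large $T$, using $\langle\phi_n,m_t\rangle\to0$. This gives $(1-\theta)\langle\phi_{n+1},\mu\rangle\le(1+\theta)\langle\phi_n,\mu\rangle$.

Since $\langle\phi_n,\mu\rangle\ge c\|K_{d'}^n1\|_\infty$ and $\theta$ is arbitrary, $\rho(d',a)\le1$. Proposition 3.2 gives the bound on the length. ∎

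### B.3. Proof of Proposition 4.1

Let $u(x)$ be the distance from $x$ to the atoms $x_i$ of $\nu$, and take $0<r'\ll r\ll1$. Call $x$ *central* if $u\le r$, *remote* if $u\ge\Delta-r$, and *intermediate* otherwise. For small $r$, central peers at different atoms cannot interact, and neither can peers in different components of the remote set. Gaps shorter than $2\Delta$ contain no remote point.

We construct a Lyapunov function from two pieces. The first is
$$\psi_0=\min(u,\Delta-r)^21_{\{u>r\}}.$$
Since $w^2+v^2<1$, an interacting pair satisfies $B\psi_0(x,y)\le-c$ in each of two cases:

- $x$ is remote and $y$ is central;
- $x$ is intermediate and $y$ is within $r'$ of an atom nearest to $x$.

An intermediate peer can reach the $r'$-neighborhood of a second atom only in a gap shorter than $2\Delta$. Rescale such a gap to $(0,1)$. Choose $d'\in(d,1)$ with $\rho(d',a)<1$ and $w(1-d)<1-d'$, and let $\delta=(d'-d)/2$. These choices are made before that of $r$. On this gap set
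$$\phi=\sum_{n\ge0}K_{d'}^n1_{J_{d'}},\qquad\psi_1(x)=\inf_{|x'-x|\le\delta}\phi(x').$$
Then $\psi_1$ is bounded, is at least $1$ on $J_{d+\delta}$, and vanishes on the rest of the gap. Put $\psi_1=0$ outside these gaps.

For $x\in J_{d+\delta}$, let $b_0$ and $b_1$ be the suprema of $B\psi_1(x,y)$ over $y$ in the $r'$-neighborhoods of the left and right atoms. The offspring maps contract by at least the factor $w$, and $r'\ll v\delta$. So the identity $K_{d'}\phi=\phi-1$ on $J_{d'}$ gives
$$ab_0+(1-a)b_1\le-1.$$
If part of the right neighborhood is out of reach of $x$, then the left one is within reach and its outcomes leave $J_{d'}$. Then $b_0\le-1$, and so $ab_0+\theta(1-a)b_1\le-a$ for all $\theta\in[0,1]$. The mirror case is the same. For other points $x$ of the gap, $B\psi_1$ vanishes at all interactions with these neighborhoods.

Let $\psi=\psi_0+C_1\psi_1$ with $C_1$ large. Call an interaction *counted* unless both peers are central or both are remote, and let $q(M)$ be the $M^{\otimes2}$-measure of counted pairs. Uncounted interactions have $B\psi=0$. If $W(M,\nu)\le\delta_1$ with $\delta_1$ small, the $r'$-neighborhoods have masses close to the $\alpha_i$, and the remaining partners have small mass. The estimates above then give
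$$\langle\psi,Q(M)\rangle\le-c\,q(M).\tag{B.1}$$

Let $\delta_0=W(M_0,\nu)$, let $\varrho$ be the first time when $W(M_t,\nu)>\delta_1$, and let $NA_t$ be the number of counted interactions up to time $t$. By (B.1),
$$\mathbb EA_\varrho\le C\langle\psi,M_0\rangle\le C\delta_0 .$$
Uncounted interactions preserve the central mass at each atom, and do not increase $\langle\min(u,r)^2,M\rangle$. Therefore $W(M_t,\nu)^2\le C(\delta_0+A_t)$.

This gives $\mathbb P(\varrho<\infty)\le C\delta_0$, and then the bound for the finite system. For the equation, use $A_t=\int_0^tq(m_s)\,ds$. ∎

### B.4. Proofs of Theorem 4.2 and Corollary 4.3

Cut the population at the sealed gaps. Up to normalization and a change of time, each block evolves as a copy of the model. By Theorem 3.4 and the hypothesis, all gaps inside a block are subcritical.

Use Lemma A.3 up to time $T\le\log N$, and then Proposition 4.1 in each block. This gives
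$$\mathbb E\sup_{t\ge T}W(M_t,m_\infty)+\sup_{t\ge T}W(m_t,m_\infty)\le C\big(W(m_T,m_\infty)+e^{CT}N^{-1/3}\big)^{1/2}.$$
By Kolmogorov's maximal inequality, with probability $1-O(N^{-1/4})$ the $j$-th meeting occurs within $N^{-1/3}$ of $j/N$ for all $j\le2NT$. Since $m_t$ is Lipschitz in time, the estimates before and after $T$ pass to $\widetilde M^N$. Letting $N$ and then $T$ go to infinity proves (4.1).

Under the additional hypothesis, the blocks contain no remote point if $r$ is small. Then $q(m_t)\ge c\langle\psi,m_t\rangle$ for large $t$, and (B.1) gives $\langle\psi,m_t\rangle\le Ce^{-ct}$. The central masses and barycenters thus converge exponentially, and each central variance satisfies $\dot V\le-cV+Ce^{-ct}$. Hence $W(m_T,m_\infty)\le Ce^{-cT}$, and we take $T$ to be a small multiple of $\log N$.

The first part of the corollary follows from Proposition 3.2. For the uniform law and $\Delta\ge1/2$, Theorem 3.4 leaves at most two atoms. Two symmetric atoms would give $\langle|x-\frac12|,m_\infty\rangle>\frac14$, which exceeds the initial value. ∎

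## Appendix C. Proof of Theorem 4.4

### C.1. The critical partial consensus

Let $z_-=v/(1-wv)$ and $z_+=w/(1-wv)$, both close to $2/3$. By an affine change of variable, we may take $\Delta=z_+$ and work on $J=[-0.01,1.01]$. The condition $\Delta\le0.65$ ensures that this interval fits in the original opinion space.

The *cores* are $\mathcal C_j=[j-0.01,j+0.01]$ for $j=0,1$, with union $\mathcal C$. Peers in $Z=J\setminus\mathcal C$ are *strays*. Each stray has a *near* core and a *far* core. Put
$$\nu_*=\tfrac12(\delta_0+\delta_1),\qquad z(x)=\max(x,1-x),\qquad A=\{z\le0.7\}.$$
Strays outside $A$ cannot reach their far core, and meetings with the near core have no outcome in $A$.

In the environment $\nu_*$, a stray meets each atom at rate one. A far meeting succeeds if $z\le z_+$, and produces two strays on the other side, with coordinates $1-wz$ and $1-vz$. The images of $[z_-,z_+]$ under these two maps tile $[z_-,z_+]$. Alternating the maps, ending with the second, drives $z$ to $z_+$.

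For $a=1/2$ and $d<z_+$, only far steps can stay in $J_d$, each with weight $1/2$, and a long alternating block leaves $J_d$. Hence
$$\rho(d,1/2)<1\quad\text{for }d<z_+.\tag{C.1}$$

For a positive measure $G$ on $\mathcal C$ and a measure $\mu$ on $Z$, let $\mathcal L^G\mu=2Q(\mu,G)|_Z$. Take the symmetric law under which $z$ has the equal-weight self-similar distribution of the two maps. Add its finitely many generations of near outcomes in $Z$, and normalize. This gives a probability $h_*$ with
$$\mathcal L^{\nu_*}h_*=0,\qquad h_*(I)\le C|I|^{0.997},$$
where we used the tiling and $v^{0.997}\ge1/2$.

Put $\Pi\mu=\mu-\mu(Z)h_*$ and $R_*=2Q(h_*,\nu_*)$. The measure $R_*$ vanishes on $Z$. On each core it has mass zero, and it moves a positive mass from the atom towards the other core by a distance between $0.01v$ and $0.01$.

Fix $p=1.001$. For measures on $\mathcal C$, let $\|\cdot\|_1$ and $\|\cdot\|_p$ be dual to the bounded Lipschitz norm and the $C^{1,p-1}$ norm. Let
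$$\|\mu\|_*=\|\mu|_Z\|+\|\mu|_{\mathcal C}\|_1\le C\|\mu\|.$$
If $h$ is a density on $Z$, and $\xi$ is a measure on $\mathcal C$ with $|\xi|\le2$, then
$$\|Q(h,\xi)\|_*\le C\|h\|_\infty\|\xi\|_1,\qquad\|Q(h_*,\xi)\|_*\le C\|\xi\|_1^{0.997}.\tag{C.2}$$
Indeed, integrating over the stray gives a Lipschitz, respectively Hölder, function of its partner.

We also need a weight. Take $r_2\ll r_1\ll w-v$, and define
$$\mathsf g=\begin{cases}0.01,&z<z_--r_1,\\1,&z_--r_1\le z\le z_-+5r_1,\\1.2,&z_-+5r_1<z\le0.7,\\(1-z)^{-2},&z>0.7.\end{cases}$$
Let $n(x)\in\{1,2\}$ be the number of atoms of $\nu_*$ within $\Delta-r_2$ of $x$. With $\sup\emptyset=0$, every $x\in Z$ satisfies
$$1.08\sum_{j=0,1}\ \sum_{\kappa=w,v}\sup\big\{\mathsf g(x'):\ x'\in Z,\ |x'-j|\le\Delta+r_2,\ |\kappa x'+(1-\kappa)j-x|\le r_2\big\}\le(n(x)-c)\,\mathsf g(x).\tag{C.3}$$

To check this, note that only the atom nearest to $x$ contributes. Up to $O(r_2)$, the two possible parents are at distances $(1-z)/w$ and $(1-z)/v$ from it. If the second is at most $z_+$, the first is at most $z_-$. This gives the following bounds.

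| Range of $z$ | Sum of the suprema is at most | $n\,\mathsf g$ is at least |
|---|---|---|
| below $z_--r_1$ | $0$ | $0.02$ |
| $[z_--r_1,\,z_-+5r_1]$ | $1.2$ | $2$ |
| $(z_-+5r_1,\,z_+-r_1]$ | $2.2$ | $2.4$ |
| $(z_+-r_1,\,0.7]$ | $1.01$ | $1.2$ |
| above $0.7$ | $0.6\,\mathsf g$ | $\mathsf g$ |

### C.2. Two linear estimates

Write $\mathcal E_t[b]=\int_0^te^{-c(t-s)}b_s\,ds$. The first estimate rests on a variation inequality of Lasota–Yorke type [10]. The second starts from the classical contraction of averaging in Zolotarev's metrics.

**Lemma C.1.** *There is $c_1>0$ with the following property. Suppose that $\|G_t-\nu_*\|_1\le c_1$, that $\zeta_t$ is a measure on $Z$ of mass zero, and that $\|\dot\zeta-\Pi\mathcal L^G\zeta\|\le c_1\|\zeta\|+b_t$. Then*
$$\|\zeta_t\|\le Ce^{-ct}\|\zeta_0\|+C\mathcal E_t[b].$$

*Proof.* Let $U_{s,t}$ be the propagator of $\mathcal L^G$. It suffices to find $T_1$ such that $\Pi U_{0,T_1}$ has norm at most $1/4$ for all small $c_1$. Indeed, by (C.2), $\Pi U_{0,t}\zeta_0$ solves $\dot\zeta=\Pi\mathcal L^G\zeta$ up to a relative error which vanishes with $c_1$. One then applies Gronwall's lemma on successive intervals of length $T_1$.

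*Step 1.* We claim that for each $\theta>0$ there is $T_0$ such that, for any $T_1>T_0$ and small enough $c_1$, uniformly in $x\in Z$,
$$|U_{s,t}\delta_x|\le C\quad(t-s\le T_1),\qquad\|\Pi U_{s,t}\delta_x\|\le\theta\quad(T_0\le t-s\le T_1),$$
with $C$ independent of $\theta$ and $T_1$.

Up to a small error in total variation, we may assume that $G$ puts mass $1/2$ very close to each atom. Then $U\delta_x$ is the mean measure of a branching process. The descendant along a given word of $j$ far steps is born with probability at most $2^{-j}$. The mean population in $A$ does not increase, and a bounded number of near steps removes any stray from $Z$. This proves the first bound.

The self-similar law has no atom. So all but $o(2^j)$ words of length $j$ map $[1/2,0.7]$ into the open interval $(z_-,z_+)$. Fix a large $j$; the exceptional words then contribute little. For large $T_0$, so do the first $j$ generations and their near descendants.

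As $c_1\to0$, the descendants of the remaining words follow the dynamics in $\nu_*$ up to time $T_1$, with a vanishing error in position. On $\{z_-\le z\le z_+\}$, the mean dynamics is a Markov chain which at rate two changes side and applies one of the two contractions. So the mean measure converges weakly to a multiple of $h_*$, uniformly in the starting point. As $h_*$ has no atom, weak closeness implies closeness in $\|\cdot\|$. This proves the claim.

*Step 2.* Let $\phi_u(x)=(\Pi U_{T_1-u,T_1}\delta_x)(I)$ on $Z$, and $\phi_u=0$ on $\mathcal C$. On $Z$,
$$\partial_u\phi(x)=2\int1_{\{|x-y|\le\Delta\}}\big[\phi(wx+vy)+\phi(vx+wy)-\phi(x)\big]G(dy).$$
Take the pointwise variation in $x$ and integrate it against $\mathsf g$. The jumps of the indicators, and those at the ends of $Z$, cost $C\|\phi\|_\infty$. Affine substitutions preserve variation, so (C.3) gives
$$\partial_u\int\mathsf g\,|d\phi|\le-c\int\mathsf g\,|d\phi|+C\|\phi\|_\infty.$$
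By Step 1, the variation and the supremum of $\phi_{T_1}$ are at most $Ce^{-c(T_1-T_0)}+C\theta$. Integration by parts bounds the norm of $\Pi U_{0,T_1}$ by a constant times this. Choose $\theta$ small, and then $T_1$ large. ∎

Let $P\xi\in\mathbb R^4$ list the masses and first moments of $\xi$ on the two cores. Let $\chi_\ell$ be a standard mollifier of width $\ell$.

**Lemma C.2.** *Let $G_t,\gamma_t$ be positive measures on $\mathcal C$ giving each core a mass in $[1/3,1]$, and let $\dot\xi=Q(\xi,G+\gamma)+f$ on $\mathcal C$. Then*
$$\|\xi_t\|_p\le C\big(e^{-ct}\|\xi_0\|_p+|P\xi_t|+\mathcal E_t[\|f\|_p+|P\xi|]\big).$$
*If also $|\gamma_t-\gamma_t*\chi_{\ell_t}|\le1/6$ with $\ell_t\le0.01$, then*
$$\|\xi_t\|_1\le C\big(e^{-ct}\|\xi_0\|_1+|P\xi_t|+\mathcal E_t[\|f\|_1+\ell^{1-p}\|\xi\|_p]\big).$$

*Proof.* Subtract from $\xi$ a combination of four fixed Dirac masses so that $P\xi=0$. This changes $f$ by $O(|Pf|+|P\xi|)$. The two norms are now equivalent to the duals of the Lipschitz seminorm of $\phi$ and the Hölder seminorm of $\phi'$.

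On one core, with $\beta=G+\gamma$, the equation reads $\dot\xi=\mathcal T_\beta\xi-|\beta|\xi+f$, where $\mathcal T_\beta$ is dual to
$$\phi\mapsto\int[\phi(wx+vy)+\phi(vx+wy)]\,\beta(dy).$$
This map multiplies the Hölder seminorm by at most $(w^p+v^p)|\beta|<|\beta|$, which proves the first bound.

It multiplies the Lipschitz seminorm by at most $|\beta|$. Split $\beta=G+(\gamma-\gamma*\chi_\ell)+\gamma*\chi_\ell$. The first two parts have total variation at most $|\beta|-1/6$. The third sends a $1$-Lipschitz function to one with Hölder seminorm at most $C\ell^{1-p}$. This proves the second bound. ∎

### C.3. Approximate solutions

We treat the equation and the finite system together. Let $M_t$ be probabilities on $J$, and suppose that $\bar M=M-\Omega$ satisfies
$$\dot{\bar M}=Q(M)+\Omega,\qquad\Omega_0=0.$$
The equation itself is the case $\Omega=0$. Put $\omega=\|\Omega\|_*$ and
$$G=M|_{\mathcal C},\quad S=M|_Z,\quad E=\bar M(Z),\quad H=\bar M|_Z/E,\quad R=Q(H,2G+S).$$
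Let $P=P\bar M$ and $P_*=P\nu_*$. Let $a_0,a_1$ be the barycenters of $\bar M$ on the cores, and set
$$D=a_1-a_0,\qquad V=\sum_j\int_{\mathcal C_j}|x-a_j|^p\,G(dx).$$
With errors measured in $\|\cdot\|_*$,
$$\dot{\bar M}=Q(G)+ER+O(\omega),\qquad\dot H=R|_Z-R(Z)H+O(\omega/E).\tag{C.4}$$
The term $Q(G)$ is carried by $\mathcal C$, and $PQ(G)=0$.

**Lemma C.3.** *For each small $c_2>0$ there is $c_3>0$ with the following property. Suppose that $\|H_0-h_*\|\le c_3$, and that on some initial time interval $\|G-\nu_*\|_1\le c_3$ and $\omega\le\varsigma E$, for a constant $\varsigma\le c_3$. The following hold on that interval, with constants depending on a lower bound for $E_0$.*

*(a) $\|H-h_*\|+\|R-R_*\|_*+|\dot E/E|\le c_2$. Moreover $V+|\dot P|\le CE$ and $\dot D\le-cE$.*

*(b) $\|H-h_*\|+\|R-R_*\|_*\le C(E+|P-P_*|)^{0.99}+C\varsigma$.*

*(c) Let $\ell_t\le r_2/10$ be continuous and positive, and let $\delta_t>0$ satisfy $|\dot\delta/\delta|\le c_2$. Suppose that*
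$$S_t(I)\le CE_t(\delta_t|I|^{0.1}+\varsigma)$$
*holds for $\ell_t\le|I|\le3\ell_t$ at all times, and for $|I|\le\ell_0$ at time $0$. Then it holds for all $|I|\le3\ell_t$, with a larger constant.*

*Proof.* By (C.2) and (C.4), $\zeta=H-h_*$ satisfies
$$\dot\zeta=\Pi\mathcal L^G\zeta-R(Z)\zeta+O(b),\qquad\|R-R_*\|_*\le C(\|\zeta\|+b),$$
where $b=\|G-\nu_*\|_1^{0.997}+E+\varsigma$. Lemma C.1 and a continuity argument give the first claim of (a). The bounds on $\dot P$ and $\dot D$ follow from the description of $R_*$.

Apply Lemma C.2 to $\xi=\bar M|_{\mathcal C}-\gamma$, where $\gamma$ has one atom in each core and $P\gamma=P$. Here $P\xi=0$ and $\|f\|_p\le CE$. Since $E$ varies at a rate much smaller than $c$, we obtain $V\le CE$.

It follows that $\|G-\nu_*\|_1\le C(E^{1/p}+|P-P_*|)$. Also, $E_s+|P_s-P_*|\le Ce^{2c_2(t-s)}(E_t+|P_t-P_*|)$ for $s\le t$. A second application of Lemma C.1 gives (b).

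For (c), let $x_I$ be the midpoint of $I\subset Z$, and put
$$\theta_I=\frac{\bar M(I)}{\mathsf g(x_I)E(\delta|I|^{0.1}+\varsigma)},\qquad\Theta=\sup_{|I|\le3\ell}\theta_I .$$
For a given partner, the parents of the outcomes in $I$ lie in intervals of length at most $|I|/v$, and $v^{-0.1}<1.08$. So (C.3) controls the gain from partners close to the atoms. All other partners have small total mass. For $|I|\le\ell$ and a fixed $c>0$, we get
$$\dot\theta_I\le-(n(x_I)-c)\theta_I+(n(x_I)-2c)\Theta+C.$$
The remaining $\theta_I$ are bounded by assumption, so $\Theta$ stays bounded. ∎

### C.4. Construction of the critical solution

For a solution $m$ of the equation, we write $\gamma,\sigma,\varepsilon,h,R^m$ in place of $G,S,E,H,R$.

Let $h^0$ be a smooth, positive, symmetric probability density on $J$ whose normalized restriction to $Z$ is within $c_3$ of $h_*$. For $|\theta|\le\theta_0$, let $m_0^\theta$ consist of $\varepsilon^0h^0$ and two symmetric smooth bumps at $-\theta$ and $1+\theta$, which carry the remaining mass. Choose $\theta_0$ small, and then $\varepsilon^0$ and the width of the bumps much smaller.

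The limit $m_\infty^\theta$ is symmetric and has at most two atoms. Let $D(\theta)$ be their distance, so that its variance is $D(\theta)^2/4$. Variances decrease in time, and at finite times they are continuous in $\theta$. Hence $\{D(\theta)<1\}$ is open and contains $-\theta_0$. By (C.1) and Proposition 4.1, $\{D(\theta)>1\}$ is open and contains $\theta_0$.

So $m_\infty^\theta=\nu_*$ for some $\theta$, and we fix this initial law as $m_0$. Each $m_t$ lies between $\nu_*$ and $m_0$ in the convex order, and is therefore close to $\nu_*$. Lemma C.3 thus applies for all time. It gives
$$h\to h_*,\qquad\dot\varepsilon/\varepsilon\to0,\qquad g_t:=D_t-1\asymp\int_t^\infty\varepsilon_s\,ds.$$

**Lemma C.4.** *We have $\varepsilon_t\le C\varepsilon_s$ for $s\le t$, and $g\le C\varepsilon^{1/2}$. Moreover, $\int_0^\infty\varepsilon^{s_0}dt<\infty$ for some $s_0<1/2$.*

*Proof.* A stray in $A$ meets both cores at the same rate. A near meeting lowers the population in $A$ by one, and a successful far meeting raises it by at most one. Therefore
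$$\frac d{dt}m(A)\le-2m^{\otimes2}\{x\in A,\ y\text{ in its far core},\ |x-y|>\Delta\}+C\varepsilon^2.\tag{C.5}$$
As $m(A)\asymp\varepsilon$ and $\int\varepsilon<\infty$, the first claim follows.

Let $\beta=\log4/\log(1/(wv))$, which is less than $1$ because $w\ne1/2$. Take $\beta'\in(\beta,1)$ and put $\Psi=m(A)-g^{1+\beta'}$. Suppose that $\Psi_t<0$ at a large time $t$, so that $\varepsilon\le g^{3/2}$.

Let $n$ be the least even integer with $(wv)^{n/2}\le g/10$. During $[t,t+n]$, the quantity $\varepsilon$ changes by a factor $g^{o(1)}$ and the barycenters move by $o(g)$. Since $V\le C\varepsilon$, all but $o(1)$ of the mass stays within $g/100$ of their positions at time $t$.

A fixed fraction of the strays has $z$ within $0.01$ of $[z_-,z_+]$. Follow a line of descent from one of them, choosing the outcomes $w,v,w,v,\dots$ in turn. With probability at least $(1/2-o(1))^n$, its first $n+1$ partners arrive before time $t+n$, each within $g/100$ of the far barycenter. One of these meetings must fail, since $n$ successes would put the stray within $g/4$ of the distance $Dz_+=\Delta+gz_+$ from the far barycenter.

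So (C.5) lowers $m(A)$ by at least $\varepsilon g^{\beta+o(1)}$ on this interval. Meanwhile $g^{1+\beta'}$ falls by at most $\varepsilon g^{\beta'-o(1)}$. Hence $\Psi_{t+n}\le\Psi_t$, and iterating contradicts $\Psi\to0$.

Thus $\varepsilon\ge cg^{1+\beta'}$, which gives the second claim. Finally,
$$\int\varepsilon^{s_0}dt\le C\int_0^1g^{-(1-s_0)(1+\beta')}dg<\infty$$
for $s_0$ close enough to $1/2$. ∎

### C.5. Smoothness of the critical solution

**Lemma C.5.** *We have $\|h\|_\infty\le C\varepsilon^{-0.47}$, $\|\dot h\|\le C\varepsilon^{1/2}$ and $|\gamma-\gamma*\chi_{\varepsilon^4}|\to0$.*

*Proof. Step 1: Fourier decay.* Let $\mu$ be the normalized restriction of $m$ to a core, and let $u(\lambda)=1-|\hat\mu(\lambda)|$. This is the minimum over $\theta$ of the integral of the nonnegative function $1-\cos(\lambda x-\theta)$. Dropping the gains due to strays, we obtain
$$\partial_tu(\lambda)\ge(1-o(1))\big[1-(1-u(w\lambda))(1-u(v\lambda))\big]-(1+o(1))u(\lambda),\tag{C.6}$$
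uniformly in $\lambda$.

Since $R^m\to R_*$, each core holds mass at least $c\varepsilon$ at a distance at least $0.003$ from its atom. So $u(\lambda)\ge c\varepsilon$ for $v\le|\lambda|\le1$. At any fixed time, $\inf_{|\lambda|\ge v}u>0$, because $\mu$ has a density.

Now $w^{0.995}+v^{0.995}>1$ and $\dot\varepsilon/\varepsilon\to0$. So, for small $c$, the function $c\min(\varepsilon|\lambda|^{0.995},1)$ is a subsolution of (C.6) at large times. Comparison on the successive bands $|\lambda|\le w^{-j}$ gives $u\ge c$ for $|\lambda|\ge\varepsilon^{-1.006}$.

Let $b(q)=\limsup_t\sup_{|\lambda|\ge\varepsilon^{-q}}|\hat\mu(\lambda)|$. We have shown $b(1.006)<1$, and (C.6) gives $b(q')\le b(q)^2$ whenever $q'>q$. Hence $b(1.009)=0$.

*Step 2: the density $f$ of $m$.* Let $s\in\{0,1/4\}$. Indicators of intervals are uniformly bounded multipliers on the Sobolev space $H^s$ [12]. So the gain from meetings involving a stray has norm at most $C\varepsilon\|f\|_{H^s}$.

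The gain within a core has Fourier transform proportional to $\hat\mu(w\lambda)\hat\mu(v\lambda)$. Splitting at $|\lambda|=\varepsilon^{-1.01}$ and using Step 1, its norm is at most
$$C\varepsilon^{-1.01(s+1/2)}+o(1)\|f\|_{H^s}.$$

The loss rate is at least $1/2$ on $J$ and has bounded variation in $x$. So the loss factor over a duration $t$ has multiplier norm at most $C(1+t)e^{-t/2}$. Duhamel's formula gives
$$\|f\|_{H^s}\le C\varepsilon^{-1.01(s+1/2)}.$$
The case $s=1/4$ proves the last claim of the lemma. The gain is also bounded pointwise by $C\|f\|_2^2+C\varepsilon\|f\|_\infty$, so the case $s=0$ gives $\|f\|_\infty\le C\varepsilon^{-1.01}$.

*Step 3: the strays.* Lemmas C.3(b) and C.4 give $h(I)\le C\varepsilon^{0.495}$ for $|I|\le3\varepsilon^{1/2}$. Apply Lemma C.3(c) with $\ell=\varepsilon^{1/2}$ and $\delta=\varepsilon^{0.445}$. It yields $\sigma(I)\le C\varepsilon^{1.544}$ for $|I|\le4\varepsilon^{0.99}$.

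The gain on $Z$ comes from meetings involving a stray. Partners within $\varepsilon^{0.99}$ of a barycenter contribute at most $C\|f\|_\infty\varepsilon^{1.544}$ to its density. The other partners have mass $o(1)$, since $V\le C\varepsilon$, and contribute $o(1)\|\sigma\|_\infty$. Duhamel's formula gives $\|\sigma\|_\infty\le C\varepsilon^{0.534}$, which proves the first claim.

*Step 4: the time derivative.* On a core, $|B\phi(x,y)|$ is at most $C|x-y|^p$ or $C|x-y|$ for the two classes of test functions. Hence
$$\|Q(\gamma)\|_p\le C\varepsilon,\qquad\|Q(\gamma)\|_1\le C\varepsilon^{1/p}.\tag{C.7}$$
Differentiating (C.4) and using (C.2), we get
$$\ddot h=\Pi\mathcal L^\gamma\dot h+o(\|\dot h\|)+O(\|h\|_\infty\varepsilon^{1/p}).$$
Lemma C.1 gives the bound on $\dot h$. ∎

### C.6. The finite system reaches the critical distance with a surplus

Fix a large integer $T$, then a large $k$, and let $\eta=kN^{-1/2}$. In this subsection, $C$ depends on neither $T$ nor $k$, and $C_T$ does not depend on $k$.

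*Change of initial law.* This is a contiguity argument in the sense of Le Cam. The map $Q$ is bounded and bilinear on $L^\infty(J)$. For large $N$, we can therefore solve the equation backwards from
$$m_T'=m_T+\eta\Big(h_T-\frac{\gamma_T}{1-\varepsilon_T}\Big).$$
The resulting $m_0'$ has mass one, and its density is within $C_T\eta$ of that of $m_0$. The latter is bounded below. So $m_0'$ is a probability, and the likelihood ratio of the $N$-samples has second moment at most $e^{C_Tk^2}$.

By the Cauchy–Schwarz inequality, it suffices to prove the variance inequality of Theorem 4.4 with probability at least $1/2$ when sampling from $m'_0$. We sample from $m_0'$ from now on. By Lemma A.3, with probability at least $0.9$,
$$\|M_T-m_T'\|\le C_TN^{-1/2},$$
and we work on this event.

*Time-change.* For $t\ge T$, let $\Omega_t=\int_T^te^{-(t-s)}d\mathcal N_s$. This puts $M$ in the setting of Section C.3, with time origin $T$. Define
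$$\tau(T)=T,\qquad\dot\tau=E_t/\varepsilon_\tau .$$
All mean-field quantities are now evaluated at $\tau(t)$. Set
$$e=E-\varepsilon,\qquad\zeta=H-h,\qquad\xi=\bar M|_{\mathcal C}-\gamma.$$
For large $k$, we have initially $|e_T-\eta|+\|\zeta_T\|\le C_TN^{-1/2}$ and $\|\xi_T\|_1\le C\eta$.

Let $t_1$ be the first time at which $\varepsilon=1/N$, or the inequality of Lemma A.1 fails, or one of the following fails:
$$\eta/2\le e\le2\eta,\qquad E\|\zeta\|\le N^{-1/3},\qquad\|G-\nu_*\|_1\le c_3,\qquad\omega\le N^{-1/5}E.\tag{C.8}$$
Before $t_1$, Lemma C.3 applies, and $E\varepsilon^{-0.47}\le C$. Since $E\ge\varepsilon$ and $E\,dt=\varepsilon\,d\tau$,
$$\int_T^{t_1}E^{s_0}dt\le\int_T^\infty\varepsilon^{s_0}d\tau<\infty.\tag{C.9}$$
In particular $t_1=O(N^{1/4})$.

*The noise.* For $I\subset Z$, Lemma C.5 and (C.8) give
$$\Lambda_{n,t}(I)\le\min(CE_n,\,C|I|+N^{-1/4}).$$
Here we have used the bound $\|\Omega|_Z\|\le CLN^{-1/2}$ from Lemma A.1.

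For a core, let $I_u$ be its part beyond the point at signed distance $u$ from the barycenter at time $n$. A meeting which changes $M(I_u)$ involves a peer in $I_u\cup Z$. As $V\le C_TE$, we get $\Lambda_{n,t}(I_u)\le C_TE_n|u|^{-p}$. Also $\Lambda_{n,t}(\mathcal C_j)\le CE_n$. Finally,
$$\|\mu|_{\mathcal C_j}\|_1\le|\mu(\mathcal C_j)|+\int|\mu(I_u)|\,du,$$
and $|u|^{-p/2}$ is integrable.

Lemma A.1 therefore gives
$$\omega\le C_TL\sqrt{E/N},\tag{C.10}$$
which strictly improves the last condition in (C.8). Using instead Lemma A.2 on $Z$, Doob's inequality on the cores, (C.9) and Markov's inequality, we get with conditional probability at least $0.9$
$$\int_T^{t_1}\omega\,dt\le C_TN^{-1/2}.\tag{C.11}$$

*Comparison.* Put $F=E\|R-R^m\|_*+\omega$ and $\Phi_t=\eta+\int_T^tF$. By (C.4) and the choice of $\tau$,
$$\frac d{dt}(\bar M-m_\tau)=Q(\xi,G+\gamma)-\frac e\varepsilon Q(\gamma)+O(F).$$
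The first two terms are carried by $\mathcal C$ and annihilated by $P$. Hence
$$|e_t-e_T|\le C\int_T^tF,\qquad|P\xi|\le C\Phi.\tag{C.12}$$
Apply Lemma C.2, using (C.7) and $\ell=\varepsilon^4$. It gives first $\|\xi\|_p\le C\Phi$, and then $\|\xi\|_1\le C\varepsilon^{-0.01}\Phi$.

Let $b=\varepsilon^{-1/2}\Phi+\omega/E$. We have
$$R-R^m=Q(\zeta,2G+S)+Q(h,\,2(G-\gamma)+S-\sigma).$$
By (2.1), (C.2) and Lemma C.5, this equals $2Q(\zeta,G)+O(E\|\zeta\|+b)$. Next, (C.4) gives
$$\dot\zeta=\Pi\big((R-R^m)|_Z\big)-R(Z)\zeta-(R-R^m)(Z)\,(h-h_*)-\frac e\varepsilon\dot h+O(\omega/E),$$
where $\dot h$ is the derivative in mean-field time. Since $\|\dot h\|\le C\varepsilon^{1/2}$, Lemma C.1 applies with source $Cb$:
$$\|\zeta_t\|\le Ce^{-c(t-T)}\|\zeta_T\|+C\int_T^te^{-c(t-s)}b_s\,ds.\tag{C.13}$$

Multiply by the slowly varying $E$ and integrate. Using $F\le CE(\|\zeta\|+b)$ and $E\,dt=\varepsilon\,d\tau$, we obtain
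$$\int_T^tF\le C\|\zeta_T\|+C\int_T^t\omega+C\Big(\eta+\int_T^tF\Big)\int_T^\infty\varepsilon^{1/2}d\tau.$$
The last integral tends to zero as $T\to\infty$, by Lemma C.4. So, on the event (C.11), choosing $T$ and then $k$ large makes $\int F$ an arbitrarily small multiple of $\eta$.

Now (C.12) strictly improves the first condition in (C.8), and the bound on $\|\xi\|_1$ improves the third. As $E\varepsilon^{-1/2}\le1+2k$, the bounds (C.10) and (C.13) give $E\|\zeta\|=O(LN^{-1/2})$, which improves the second.

Thus, with probability at least $3/4$, we have $\varepsilon=1/N$ at time $t_1$. By (C.12) and Lemma C.4,
$$\eta/2\le E_{t_1}\le3\eta,\qquad|P_{t_1}-P_*|\le C\eta.\tag{C.14}$$

### C.7. The surplus moves the clusters

We condition on the past at $t_1$, on the event just obtained. Constants may now depend on $T$ and $k$, but not on the small number $c_*$ chosen below.

Let $t_2=t_1+c_*/\eta$. Stop earlier if $E/E_{t_1}$ leaves $[1/2,2]$, or if Lemma A.1 or one of the last two conditions in (C.8) fails. All estimates and expectations below are taken before this stopping time.

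Lemma C.3(a) gives $V\le C\eta$ and $|P-P_*|\le C(c_*+\eta)$, and (C.10) remains valid. So for small $c_*$, the last two conditions in (C.8) cannot be the first to fail. Lemma C.3(c), started at $T$ with constant $\ell$ and $\delta=1$, gives
$$S(I)\le C\eta(|I|^{0.1}+N^{-1/5})\quad\text{for all }I.\tag{C.15}$$

Until $t_1'=t_1+\log^2N$, Lemma C.3(b) gives $\|R-R_*\|_*\le CN^{-1/5}$. So $E$ and the core masses change only by $o(\eta)$ during that period. Afterwards, Lemma C.3(a) and (C.14) give
$$\bar g:=1-D\ge c\eta(t-t_1),\qquad t\ge t_1'.\tag{C.16}$$

*Strays stay near the invariant interval.* For $x\in A$, let $z$ now denote its distance to the far barycenter, and let $d(x)$ be the distance from $z$ to $[Dz_-,Dz_+]$. With $q=0.95$, put
$$\vartheta(d)=\min(d^q,\eta^{q-1}d),\qquad Y=\int_A\vartheta(d(x))\,S(dx).$$
If a far partner has outward displacement $u$ from its barycenter, the outcomes have coordinates $D-\kappa z+(1-\kappa)u$. There are three cases.

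- If $z$ lies inside the interval, at least $6|u|$ from its ends, both outcomes have $d=0$.
- If $d(x)\ge6|u|$, both have $d\le0.7\,d(x)$.
- Otherwise $z$ is within $6|u|$ of an endpoint, and both have $\vartheta\le C|u|^q$.

By (C.15) and $V\le C\eta$, the third case contributes to the drift of $Y$ at most
$$C\eta\int|u|^q(|u|^{0.1}+N^{-1/5})\,dG\le C\eta^2.\tag{C.17}$$
The second case adds at most $(2\cdot0.7^q-1)\vartheta<0.43\,\vartheta$, while a near meeting removes $\vartheta$. Each core is met at a rate close to one. Meetings between strays contribute $O(\eta^2)$.

The barycenters move at speed $O(\eta)$, and $\vartheta'(d)\le(d\vee\eta)^{q-1}$. Summing (C.15) over dyadic ranges of $d$ shows that this motion also contributes $O(\eta^2)$. The drift of $Y$ is therefore at most $-Y/2+C\eta^2$, and
$$\mathbb EY_t\le C\eta^2\quad\text{for }t\ge t_1'.$$

*Few far meetings go wrong.* Call a far meeting of a stray in $A$ *defective* if it fails or has an outcome outside $A$. Let $Nj_t$ be the rate of defective meetings.

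An outcome outside $A$ requires $d(x)\ge0.01$. Since $\Delta=Dz_++\bar gz_+$, a failure requires either $d(x)>\bar g/4$, or both $u>\bar g/4$ and $|z-Dz_+|\le u$. So (C.17) gives $j\le C(Y+\eta^2)\bar g^{-q}$. By (C.16),
$$\mathbb E\int_{t_1'}^{t_2}j_t\,dt\le C\eta\,c_*^{1-q}.\tag{C.18}$$

*The strays survive.* Let $X_0,X_1$ be the masses under $M$ of the left and right halves of $A$, and let $\alpha_j=M(\mathcal C_j)$. Put
$$X=X_0+X_1,\qquad\Gamma=M\{x\le\tfrac12\}-M\{x>\tfrac12\}-\tfrac12(X_0-X_1).$$
Counting near and far meetings shows that, up to $O(j+\eta^2)$, the drifts of $X$ and $\Gamma$ are respectively
$$2(\alpha_1-\alpha_0)(X_0-X_1)\qquad\text{and}\qquad(\alpha_0-\alpha_1)X.$$
As $\alpha_0-\alpha_1=\Gamma+O(\eta)$, both drifts are $O(j+\eta^2+\eta|\Gamma|)$. The martingale parts have brackets at most $Cc_*/N$, and $|\Gamma_{t_1'}|\le C\eta$.

Use (C.18), the inequalities of Markov and Doob, and Gronwall's lemma. With probability at least $0.9$,
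$$\sup|\Gamma|\le C\eta,\qquad\sup|X-X_{t_1'}|\le C\eta\,c_*^{1-q}.$$
By Lemma C.3(a), $X/E$ stays close to $h_*(A)>0$. So for small $c_*$ the ratio $E/E_{t_1}$ stays strictly inside $[1/2,2]$. The time $t_2$ is therefore reached with overall probability at least $1/2$.

At that time $D\le1-cc_*$ by (C.16), while $V+M(Z)=O(\eta)$. Hence
$$\operatorname{Var}M_{t_2}\le\tfrac14(1-cc_*)^2+o(1).$$
The variance can only decrease afterwards, and $\operatorname{Var}m_\infty=1/4$. Together with the change of initial law in Section C.6, this proves Theorem 4.4. ∎
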